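\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Stochastic Friedmann cosmology: complete classification of the perpetually bouncing universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe all perpetually bouncing solutions of the closed Friedmann model with a massive scalar field. Every doubly infinite sequence of positive integers, read as the numbers of zeros of the field between successive bounces, is realized by exactly one solution, and there are no other perpetually bouncing solutions. All periodic solutions are hyperbolic. Their number is found exactly, which proves that the topological entropy is the logarithm of the golden mean. The proof is analytical and involves no small parameter.
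\end{abstract}

\section{Introduction}

A closed Friedmann universe filled with a massive scalar field is one of the simplest cosmological models with stochastic behavior. Parker and Fulling \cite{PF} and Starobinsky \cite{Star} observed that its contraction can end in a bounce. Hawking \cite{Haw} found periodic solutions, and Page \cite{Page} conjectured that there is also a fractal set of aperiodic solutions which bounce forever. The self-similar structure of this set was studied numerically by Kamenshchik, Khalatnikov and Toporensky \cite{KKT}.

Cornish and Shellard \cite{CS} proposed to record a trajectory as a word in two letters: $A$ for a bounce and $B$ for a zero of the field. Counting the words without two adjacent letters $A$, they obtained the topological entropy
\begin{equation}\label{HT}
H_T=\ln\frac{1+\sqrt5}{2}.
\end{equation}
This calculation was extended to other models in \cite{KKST}, and it is the starting point of the account of stochastic Friedmann cosmology in the review by Khalatnikov and Kamenshchik \cite{KK}.

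Equation (\ref{HT}) counts words. To count universes one has to know that every admissible word is realized, and that it is realized only once. This one-to-one correspondence is stated explicitly in \cite{KKST}, but we know of no proof of it. Among the analytical results, Schmidt \cite{Sch} obtained a set of dimension at least one of aperiodic solutions which extend to $t\to+\infty$, and remarked that he could not exclude that most of the sets in Page's construction are empty. Non-integrability for generic parameters was shown in \cite{Mac}. The usual geometrical criterion of instability does not apply, because the curvature of the Maupertuis metric takes both signs \cite{TT}.

Here we prove the correspondence in full. It would not be enough to construct some invariant set with symbolic dynamics, for example near the very long cycles. That would give only a lower bound for $H_T$, and would leave room for further trajectories, including stable ones. We have to control every trajectory that avoids the singularity. Two facts make this possible. First, the amplitude of the field on such a trajectory never lies in a certain explicit interval. Second, on both sides of this gap the linearized evolution preserves the same cone. The passage from invariant cones to symbolic dynamics follows the ideas of Alekseev and Moser \cite{AM}, and the associated quadratic form is used as by Wojtkowski \cite{Woj}.

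In Sec.~2 we write down the equations and state the result. Sec.~3 establishes the gap, and Sec.~4 treats linear perturbations. In Sec.~5 we construct the coding, and in Sec.~6 we count the periodic trajectories. Sec.~7 contains concluding remarks.

\section{Half-oscillations of the scalar field}

We measure the time $t$ and the scale factor $a$ in units of $1/m$, where $m$ is the mass of the field, and the field $\phi$ in units of $\sqrt{3/4\pi}\,m_P$. With $H=\dot a/a$ the equations are
\begin{equation}\label{sys}
\dot\phi=v,\qquad \dot v=-3Hv-\phi,\qquad \dot H=\phi^2-2v^2-H^2=\kappa-3v^2,
\end{equation}
where
\begin{equation}
\kappa\equiv a^{-2}=r^2-H^2>0,\qquad r^2\equiv\phi^2+v^2 .
\end{equation}
They imply
\begin{equation}\label{basic}
\frac{d}{dt}r^2=-6Hv^2,\qquad \frac{d}{dt}(a^3v)=-a^3\phi .
\end{equation}
The system is invariant under the time reversal $(t,v,H)\to(-t,-v,-H)$ and under $(\phi,v)\to(-\phi,-v)$. We identify solutions which differ by a shift of time or by the sign of $\phi$. A solution is {\it perpetually bouncing} if $a$ has infinitely many local minima in both directions of time.

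\begin{lemma}\label{L1}
Let $\phi>0$ at some moment. Then either $v$ stays positive and $\phi\to\infty$, or $\phi$ reaches zero in a finite time, after at most one turning point. On an interval where $\phi\ne0$ the function $a$ has at most one local minimum, and $\dot H>0$ there.
\end{lemma}

\pf By (\ref{basic}), $v$ changes sign at most once while $\phi>0$. Suppose that $0<\phi\le x$ up to the end of the solution. Since $|H|<|v|+x$, the function $\ln a$ is bounded on finite intervals. By (\ref{basic}) so is $v$, and the solution exists for all later $t$. The ratio $\psi=v/\phi$ satisfies
\[
\dot\psi=-1-\psi^2-3H\psi,\qquad |H|<\phi\sqrt{1+\psi^2}.
\]
Hence $\dot\psi\le-1/2$ when $|\psi|\le\varepsilon$, for some $\varepsilon>0$. As $\phi$ is bounded, $\psi$ cannot stay above $\varepsilon$, so eventually $\psi\le-\varepsilon$ and $\phi\to0$. Once $\phi\le1/6$ we have $\dot\psi\le-(1+\psi^2)/2$, and $\psi$ diverges in a finite time. This contradicts $\phi>0$.

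Between two minima of $a$ there is a maximum, where $H=0$ and $\psi^2\ge1/2$. Reversing time if necessary, we take $\psi\le-1/\sqrt2$. In the region $H\le0$, $\psi\le-1/\sqrt2$ we have $\dot\psi\le-1$ and $\dot H=-H^2+\phi^2(1-2\psi^2)$. So $H<0$ afterwards, and no minimum follows. Finally, if $H=\dot H=0$, then $\ddot H=6\phi v\neq0$ and $a$ has no extremum. \done

In the first case of Lemma \ref{L1} the energy density diverges, and we say that the trajectory {\it escapes}. The piece of a trajectory between two successive zeros of $\phi$ is a {\it half-oscillation}, and we always take $\phi\ge0$ on it. It consists of an ascending branch, a turning point where $\phi$ equals the {\it amplitude} $x$, and a descending branch. Time reversal exchanges the two branches.

Following \cite{CS}, we call an upward crossing of $a=1$ a {\it bounce}. This convention ignores the shallow minima of $a$ which can occur near the maximal expansion \cite{Sch}.

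\begin{theorem}\label{T}
\
\begin{enumerate}
\item[(i)] A perpetually bouncing solution exists for all $t$. Each of its half-oscillations is either {\rm small}, with $r^2<3/10$ throughout and no bounce, or {\rm large}, with $x>1$ and exactly one bounce. Large ones occur infinitely often in both directions of time. Every other solution escapes in at least one direction of time.
\item[(ii)] For every sequence $(n_i)_{i\in\mathbb Z}$ of positive integers there is exactly one solution on which $\phi$ has $n_i$ zeros between the $i$th and the $(i+1)$th bounce, for all $i$.
\item[(iii)] Every periodic solution is hyperbolic.
\end{enumerate}
\end{theorem}

\section{Escaping trajectories and the gap in the amplitudes}

We begin with two sufficient conditions for escape. For $v>0$ we can use $\phi$ as the time:
\[
\frac{dv}{d\phi}=-3H-\frac\phi v,\qquad \frac{dH}{d\phi}=\frac{\phi^2-H^2}{v}-2v .
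\]
For $\phi\ge0$ consider the regions
\begin{align}
&v\ge w\equiv\sqrt{(1+\phi^2)/5},\qquad H\le-2\phi/\sqrt5, \label{esc1}\\
&v\ge1/2,\qquad H\le-\phi. \label{esc2}
\end{align}
On the two faces of (\ref{esc1}) we have, respectively,
\[
\frac{d(v-w)}{d\phi}\ge6\phi\Big(\frac1{\sqrt5}-\frac1{5w}\Big)\ge0,\qquad
\frac{dH}{d\phi}\le-w-\frac1{5w}\le-\frac2{\sqrt5}.
\]
On the faces of (\ref{esc2}) we have $dv/d\phi\ge\phi$ and $dH/d\phi=-2v\le-1$. The vector field nowhere points outwards, so both regions are invariant, and a trajectory which enters one of them escapes.

Next, put $J=\phi+2Hv$ and $K=2v^2-\phi^2$. Then
\begin{equation}\label{JK}
\dot K=-6vJ,\qquad \dot J=-2HJ+v(1-2K-4H^2).
\end{equation}

\begin{lemma}\label{L2}
(a) If a half-oscillation starts with $H\le0$, or ends with $H\ge0$, then $v^2<1/5$ at that end.

(b) If it starts with $v^2<1/5$, then $v^2<1/4+\phi^2/2$ on the ascending branch.

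(c) On every ascending branch $J>0$ for $3/10\le\phi\le1$.
\end{lemma}

\pf (a) follows from (\ref{esc1}) at $\phi=0$ and time reversal.

(b) At the first moment when $K=1/2$ we would have $J\le0$. By (\ref{JK}) the region $v>0$, $K\ge1/2$, $J\le0$ is invariant, so there would be no turning point.

(c) While $J\le0$ we have $d(v^2)/d\phi=\phi-3J\ge\phi$, so the field does not turn. At $J=0$ we have $4H^2=\phi^2/v^2$, and (\ref{JK}) gives
\begin{equation}\label{J0}
\dot J=-\frac{(2K+1)v^2-K}{v}=v\Big(1+2\phi^2-4v^2-\frac{\phi^2}{v^2}\Big)\le v(1-4\phi+2\phi^2).
\end{equation}
The last expression is negative for $3/10\le\phi\le3/2$. So if $J\le0$ somewhere in $[3/10,1]$, this persists up to $\phi=3/2$. At $\phi=1$ we then have $1\le4H^2v^2<4v^2(1+v^2)$, whence $v^2>1/5$.

If $v^2<1/4$ at $\phi=1$, then $v$ reaches $1/2$ at some $\phi^2<11/10$. There $J\le0$ means $H\le-\phi$, and the trajectory is in (\ref{esc2}). Otherwise $K\ge-1/2$ at $\phi=1$, and $K$ does not decrease while $J\le0$. For $K\ge-1/2$ and $\phi\ge1$ the numerator in (\ref{J0}) is positive (for $K>0$ use $v^2>1/2$). So $J\le0$ forever. In both cases the trajectory escapes, a contradiction. \done

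For any function $\xi(\phi)$ the combination $G=H+\xi v$ obeys
\begin{equation}\label{G}
\dot G=-(G+\xi v)G+v^2(\xi'+2\xi^2-2)-\phi(\xi-\phi),
\end{equation}
where a prime denotes $d/d\phi$. This identity produces the gap.

\begin{lemma}\label{L3}
A half-oscillation with $v^2<1/5$ at both ends is either small or large, in the sense of Theorem \ref{T}. If it is large, then $H+v<0$ at the point $\phi=1$ of the ascending branch.
\end{lemma}

\pf Take a moment $t_*$ on the ascending branch, the turning point included, at which
\[
\sigma\equiv\phi^2(t_*)\le1,\qquad -\phi v\le H\le0 .
\]
Put $\lambda=1+\sigma$ and $\xi=\lambda\phi/(1+\phi^2)$, so that $G(t_*)\ge0$. Consider the sum of the last two terms of (\ref{G}) for $\phi^2\le\sigma$. It is linear in $v^2$. At $v=0$ it equals $-\phi(\xi-\phi)\le0$, and at $v^2=(1+\phi^2)/2$ it equals
\[
\frac{(\lambda-2)\,[1+(2\lambda+1)\phi^2]}{2(1+\phi^2)}\le0 .
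\]
By Lemma \ref{L2}(b) it is therefore non-positive on the trajectory. Hence $G\ge0$ at all earlier moments of the branch, that is, $d\ln a/d\phi\ge-\xi$. Integrating, and using $\kappa<1/5$ at $\phi=0$, we get
\begin{equation}\label{gap}
\sigma\le\kappa(t_*)<\tfrac15(1+\sigma)^{1+\sigma}.
\end{equation}
The first inequality holds because $H^2\le v^2$ at $t_*$.

The function $\ln\sigma-(1+\sigma)\ln(1+\sigma)$ is concave. It exceeds $\ln(1/5)$ at $\sigma=1$, and also at $\sigma=3/10$, because $1.3^{1.3}<1.5$. So (\ref{gap}) forces $\sigma<3/10$, and then $\kappa(t_*)<3/10$. In particular, on both branches,
\begin{equation}\label{gap2}
H=0,\quad\phi\le1\qquad\Longrightarrow\qquad r^2<3/10 .
\end{equation}

By (\ref{basic}), $r$ attains its maximum at an end of the half-oscillation or at a zero of $H$. If $x\le1$, then (\ref{gap2}) gives $r^2<3/10$ throughout, and $a\ge1/r>1$. If $x>1$, the maximum is attained at a zero of $H$, where $a=1/r<1$. At the ends $a>\sqrt5$, and $a$ has only one local minimum. So there is exactly one bounce.

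Finally, let $x>1$ and consider the point $\phi=1$ of the ascending branch. The case $-v\le H\le0$ would give $\sigma=1$, which we have excluded. If $H>0$, then $r$ has been decreasing since the start or since the preceding zero of $H$. By (\ref{gap2}) this contradicts $r\ge1$. \done

\section{Linear perturbations}

Let $(\delta\phi,\delta v,\delta H)$ solve the linearization of (\ref{sys}). The combinations
\begin{equation}
X=v\,\delta v-\dot v\,\delta\phi,\qquad Y=\frac{\dot H}{v}\,\delta\phi-\delta H
\end{equation}
are unaffected by a shift of time. They are homogeneous analogues of gauge-invariant variables \cite{Bar}. Direct differentiation gives, for $v\ne0$,
\begin{equation}\label{XY}
\dot X=-3HX+3v^2Y,\qquad \dot Y=-2HY+\Big(1+\frac{\kappa}{v^2}\Big)X .
\end{equation}
The off-diagonal coefficients are positive. So a nonzero perturbation which starts with $X,Y\ge0$ has $X,Y>0$ on the ascending branch. Since $a^3X$ increases, $X>0$ also at the turning point, where $X=x\,\delta x$. Therefore
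\begin{equation}\label{dx}
\delta x>0 .
\end{equation}

The difficulty is to pass through the turning point, where $Y$ has a pole. For a function $q$ on the trajectory put
\begin{equation}\label{Z}
Z=\frac{qX}{v}-Y=\delta H+q\,\delta v+\Big(3Hq+3v-\frac{\kappa-\phi q}{v}\Big)\delta\phi .
\end{equation}
Then (\ref{XY}) becomes
\begin{equation}\label{XZ}
\dot X=(3vq-3H)X-3v^2Z,\qquad \dot Z=\rho[q]\,X-(2H+3vq)Z,
\end{equation}
where
\begin{equation}\label{rho}
v^2\rho[q]=v\dot q+Jq+3v^2q^2-v^2-\kappa .
\end{equation}
We shall use two choices of $q$ for which $Z$ is regular at $v=0$. The first is
\begin{equation}\label{q0}
q_0=\frac{\kappa\phi}{r^2},\qquad \kappa-\phi q_0=\frac{\kappa v^2}{r^2},\qquad
\rho[q_0]=3q_0^2+\frac{6Hvq_0}{r^2}-1 .
\end{equation}
For the second put $S=H+v$, so that $\dot S=\kappa-\phi-3vS$. Then
\begin{equation}\label{q1}
q_1=\phi-\frac{S^2}{\phi},\qquad \kappa-\phi q_1=2vS,\qquad
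\rho[q_1]=3q_1^2-\Big(4+\frac1\phi\Big)q_1+2\phi+1 .
\end{equation}
For any two perturbations the Wronskian
\begin{equation}\label{W}
W=a^5(X_1Y_2-X_2Y_1)=a^5(X_2Z_1-X_1Z_2)
\end{equation}
is constant. The second form shows that it is also conserved through the turning point.

\begin{lemma}\label{L4}
Consider a half-oscillation with $v^2<1/5$ at both ends. The matrix which takes the initial values of $a^{5/2}(X,Y)$ to the final ones has determinant $1$. All its entries are positive if the half-oscillation is small, and all are negative if it is large.
\end{lemma}

\pf The determinant is given by (\ref{W}).

{\it Small half-oscillations.} Write $\phi=r\sin\theta$, $v=r\cos\theta$, $H=rh$ and $k=1-h^2$. By (\ref{q0}),
\[
-\rho[q_0]=\cos^2\theta-6khr\sin\theta\cos\theta+(1-3k^2r^2)\sin^2\theta .
\]
This form is positive definite if $3r^2k^2(1+3h^2)<1$. The maximum of $k^2(1+3h^2)$ is $256/243<10/9$, and $r^2<3/10$, so the condition holds. The system (\ref{XZ}) for the pair $(X,-Z)$ thus has non-negative off-diagonal coefficients, which vanish at one moment only. It maps the closed positive quadrant, without the origin, into the open one. At both ends $q_0=0$ and $-Z=Y$, which proves the claim.

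{\it Large half-oscillations.} Take a nonzero perturbation which starts with $X,Y\ge0$. We shall show that, with $q=q_1$,
\begin{equation}\label{top}
X>0,\qquad Z>0\qquad\text{at the turning point.}
\end{equation}
On the ascending branch $X>0$. So by (\ref{XZ}) the inequality $Z\ge0$ is preserved as long as $\rho[q]\ge0$. By (\ref{Z}) it is also preserved when $q$ is replaced by a larger value. We choose $q$ separately on three intervals.

1. For $0<\phi\le3/10$ take $q=\coth2\phi$. Then
\[
v^2\rho[q]=(H+qv)^2+\phi(q-\phi)>0 .
\]
Also $Z>0$ for small $\phi$. This is clear if $X>0$ initially. If $X=0$ initially, then $X\sim3vY\phi$ and $Z\to Y/2$.

2. For $3/10\le\phi\le1$ take
\[
q=\phi+g-\frac{[\min(S,0)]^2}{\phi},\qquad g=\frac56\Big(\frac1\phi-1\Big).
\]
Since $H>-r\ge-v-\phi$, we have $S>-\phi$. So at $\phi=3/10$ we get $q\ge g=35/18$, while $\coth(3/5)\le\frac53+\frac15<\frac{35}{18}$. On the whole interval $Jg\ge0$ by Lemma \ref{L2}(c).

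Where $S\le0$ we have $q=q_1+g$, and (\ref{rho}), (\ref{q1}) give
\begin{align*}
\rho[q]&=3q^2-\Big(4+\frac1\phi\Big)(q-g)+2\phi+1+g'+\frac{Jg}{v^2}\\
&\ge g'+\Big(4+\frac1\phi\Big)g+2\phi+1-\frac1{12}\Big(4+\frac1\phi\Big)^2\\
&=\frac{1}{12\phi^2}\Big\{\phi\Big[24\Big(\phi-\frac{11}{12}\Big)^2+\frac{11}6\Big]-1\Big\}.
\end{align*}
The square bracket is at least $11/6$, and it exceeds $4$ for $\phi\le3/5$. Hence $\rho[q]>0$.

Where $S\ge0$ we have $q=\phi+g$, and
\[
v^2\rho[q]=v^2(q'+3q^2-2-\phi^2)+Jg+(H+\phi v)^2 .
\]
Therefore
\begin{align*}
12\phi^2\rho[q]&\ge24\phi^4-60\phi^3+73\phi^2-50\phi+15\\
&=24\Big(\phi^2-\frac54\phi+\frac13\Big)^2+\frac{39}2\phi^2-30\phi+\frac{37}3 .
\end{align*}
This is positive, because the last trinomial has discriminant $-62$.

3. At $\phi=1$ we have $g=0$, and $S<0$ by Lemma \ref{L3}. So $q=q_1$ there, and we keep $q=q_1$ for $1\le\phi\le x$. By (\ref{q1}),
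\[
\rho[q_1]\ge2\phi+1-\frac1{12}\Big(4+\frac1\phi\Big)^2\ge\frac{11}{12}.
\]
This proves (\ref{top}).

Time reversal leaves $X$ and $q_1$ unchanged and reverses the signs of $Y$ and $Z$. So a nonzero perturbation which {\it ends} with $X\ge0$, $Y\le0$ has $X>0$, $Z<0$ at the turning point. Take it as the second perturbation in (\ref{W}), and the previous one as the first. Evaluating $W$ at the turning point gives $W>0$. Now choose the final values $(X_2,Y_2)=(1,0)$ and $(0,-1)$ in turn. We find that the first perturbation ends with $Y_1<0$ and $X_1<0$. \done

\section{Symbolic coding of the trajectories}

At a zero of $\phi$ the state is a point of
\[
\Sigma=\{(u,H):|H|<u\},\qquad u=|v| .
\]
Let $P$ take such a point to the state at the next zero. The map $P$ and the amplitude $x$ are smooth on the open set of non-escaping points. By Lemma \ref{L1}, $x\to\infty$ as one approaches an escaping point.

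Let $\Delta\subset\Sigma$ be the triangle $u^2<1/5$. Its boundary includes the closed edges
\[
E_\pm=\{H=\pm u,\ 0\le u\le1/\sqrt5\},
\]
which correspond to flat universes. By Lemma \ref{L3}, the set $\Delta\cap P^{-1}\Delta$ splits into two disjoint open sets $U_0$ and $U_1$, corresponding to small and large half-oscillations.

Let $\Lambda$ be the set of points at which $P^j$ is defined for all $j\in\mathbb Z$. By Lemma \ref{L2}(a), $\Lambda\subset U_0\cup U_1$. So each $z\in\Lambda$ has an {\it itinerary} $\omega\in\{0,1\}^{\mathbb Z}$, defined by $P^jz\in U_{\omega_j}$. Let $\Omega$ be the set of sequences with infinitely many symbols $1$ in both directions. We shall prove that {\it the itinerary is a homeomorphism of $\Lambda$ onto $\Omega$}.

\subsection*{Recollapse and compactness}

The next lemma is a form of the known recollapse property of the model \cite{KKT,Sch}.

\begin{lemma}\label{L5}
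The itinerary of every point of $\Lambda$ belongs to $\Omega$.
\end{lemma}

\pf Otherwise, reversing time if necessary, $r^2<3/10$ for all large $t$. Then $\frac32r<\frac56$, and $D=H+\phi v$ satisfies
\[
\dot D=-(H^2+v^2+3\phi Hv)\le-\tfrac16(H^2+v^2).
\]
As $D$ is bounded, $H^2+v^2$ is integrable. The identity $\frac{d}{dt}(\phi v)=v^2-\phi^2-3H\phi v$ then shows that $\int r^2dt<\infty$. The function $I=a^3(r^2+3H\phi v)\ge a^3r^2/6$ satisfies $\dot I=3a^3\phi v\dot H$, so $|\dot I|\le27r^2I$ and $I$ is bounded. Since $a\le a^3r^2\le6I$, the function $r\ge1/a$ is bounded away from zero. This contradicts the integrability of $r^2$. \done

\begin{lemma}\label{L6}
(a) Let $z\in\Delta$ tend to a point of $E_+$, and let $n$ be fixed. Then eventually the first $n$ half-oscillations from $z$ exist and have $r<1/2$, and $Pz$ approaches $E_+$. If the limit point has $u^2<1/5$, then eventually $z\in U_0$. The same holds for $E_-$ with time reversed.

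(b) Consider half-oscillations with $x\to\infty$. If $H\ge0$ at their turning points, their final points eventually lie in $\Delta$ and approach $E_+$. If $H\le0$ there, their initial points approach $E_-$.
\end{lemma}

\pf (a) The system (\ref{sys}) is regular at $\kappa=0$. A solution starting on $E_+$ has $H=r$, and $r$ does not increase. While $r<1/2$ we have $\dot\theta=1+3H\sin\theta\cos\theta>1/4$, so a half-oscillation lasts less than $4\pi$. The claim follows from continuous dependence on the initial data over the time $4\pi n$.

(b) Let $H\ge0$ at the turning point. Equation (\ref{G}) with $\xi=\phi$ reads
\[
\dot D=-(D+\phi v)D+v^2(2\phi^2-1).
\]
So $D\ge0$ on the descending branch while $\phi\ge1$. Thus $ae^{\phi^2/2}$ does not decrease there, and $a\ge1/x$ at the turning point. At $\phi=1$ we get $a^2\ge x^{-2}e^{x^2-1}$, $H>0$ and $a^2H^2=a^2r^2-1\ge a^2-1$.

The function $M=ae^{-2\phi}(H-v)$ satisfies $\dot M=ae^{-2\phi}\phi(1+\phi)\ge0$. Hence at the final point
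\[
a(u+H)=M\ge e^{-2}\big(x^{-2}e^{x^2-1}-1\big)^{1/2}\to\infty,\qquad a(u-H)=1/M .
\]
For large $x$ it follows that $H>0$, and then $u^2<1/5$ by Lemma \ref{L2}(a). So $a>\sqrt5$ and $u-H\to0$. The other case follows by time reversal. \done

\begin{lemma}\label{L7}
Let $\omega\in\Omega$, and let the points $z_i$ satisfy $P^jz_i\in U_{\omega_j}$ for $|j|\le i$. Then a subsequence converges to a point of $\Lambda$ with itinerary $\omega$.
\end{lemma}

\pf Fix $j$. The symbol $1$ occurs in $\omega$ both after and before the place $j$. So by Lemma \ref{L6}(a) the points $P^jz_i$ stay away from $E_+$ and $E_-$. Along a diagonal subsequence they converge, for every $j$, to points $z^{(j)}\in\Sigma$. By Lemma \ref{L6}(b) the amplitudes at the place $j$ are bounded. So $z^{(j)}$ does not escape, and $Pz^{(j)}=z^{(j+1)}$. Thus $z^{(0)}\in\Lambda$. Its itinerary is $\omega$, because $U_0$ and $U_1$ are open and disjoint. \done

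\subsection*{Existence}

Call a piecewise smooth curve in $\Sigma$ {\it monotone} if $du\ge0$ and $dH\le0$ along it. For vectors tangent to $\Sigma$ we have $X=u\,\delta u$ and $Y=-\delta H$. So by (\ref{dx}) the amplitude increases along a monotone curve. By Lemma \ref{L4}, $P$ maps a monotone curve in $U_0$ to a monotone curve. It does the same in $U_1$, but reverses the direction.

Call a monotone curve $c(s)\in\Delta$, $0<s<1$, {\it full} if it tends to a point of $E_+$ as $s\to0$ and to an escaping point of $\Sigma$ as $s\to1$. By (\ref{esc1}), the segment $H=0$, $0<u<1/\sqrt5$ is full. We claim that, for $i=0$ and for $i=1$, every full curve contains an arc in $U_i$ whose image is full.

Cut the curve at its first escaping point. Then $P$ is defined on it, and $x\to\infty$ as $s\to1$. By Lemma \ref{L6}(a), $c(s)\in U_0$ for small $s$, and $Pc(s)\to E_+$ as $s\to0$. As $s\to1$ the point $c(s)$ stays away from $E_-$. So by Lemma \ref{L6}(b), $c(s)\in U_1$ for $s$ near $1$, and $Pc(s)\to E_+$.

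Let $(0,s_0)$ and $(s_1,1)$ be the maximal intervals on which $c$ lies in $U_0$ and in $U_1$, respectively. The point $c(s_i)$ belongs to neither set, so its image has $u=1/\sqrt5$. By Lemma \ref{L2}(a) this image has $H<0$, and by (\ref{esc1}) it escapes. The images of both arcs are therefore full.

By induction, every finite word in $0$ and $1$ is followed by some orbit of $P$. Lemma \ref{L7} then shows that every $\omega\in\Omega$ is the itinerary of a point of $\Lambda$.

\subsection*{Uniqueness}

We need two observations.

First, {\it if a monotone curve in $\Delta$ has both ends in $U_i$, then it lies in $U_i$.} The amplitude decreases as we move from the upper end, so no point of the curve escapes. For $i=0$ move along the curve from the upper end, and for $i=1$ from the lower end. While we remain in $U_i$, the coordinate $u$ of the image decreases, by Lemma \ref{L4}. So the image cannot leave $\Delta$, and the type cannot change.

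Second, {\it $U_1$ has finite invariant measure.} The flow preserves the volume $a^5d\phi\,dv\,dH$. Its flux through $\Sigma$ is the $P$-invariant measure $d\mu=a^5u\,du\,dH$, which is the canonical measure of \cite{GHS}. We evaluate it at the minimum of $a$, in the spirit of \cite{Page2}. Each large half-oscillation crosses the plane $H=0$ transversally at that minimum, where $a^{-1}=r>1$ and $0<\dot H\le r^2$. Hence
\begin{equation}\label{mu}
\mu(U_1)\le\int_{r>1}r^{-3}\,d\phi\,dv=2\pi .
\end{equation}

Suppose now that two distinct points $z,z'\in\Lambda$ have the same itinerary. Time reversal acts on $\Sigma$ as $H\to-H$ and exchanges $P$ with $P^{-1}$. So we may assume that the segment $c$ joining the points is monotone. By the first observation, all the curves $c_j=P^jc$, $j\ge0$, are defined and monotone, and all points of $c$ have the same future itinerary. For $j\ge1$ the tangent to $c_j$ has $XY>0$.

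Let $R$ be the part of $\Delta$ inside the coordinate rectangle with opposite corners $Pz$ and $Pz'$. It has positive measure. Each of its points lies on a monotone broken line in $\Delta$ joining these corners, and so has the same future itinerary as $Pz$. Infinitely many of the sets $P^jR$ lie in $U_1$, and they have equal measure. By (\ref{mu}) two of them intersect. Consequently the future itinerary is eventually periodic.

Continue this periodic tail to a doubly infinite periodic sequence. By Lemma \ref{L7}, the points of $\Lambda$ which realize its shifts form a compact set, and the curves $c_j$ approach this set. So for large $j$ they all lie in one compact subset of $U_0\cup U_1$.

Write the matrix of Lemma \ref{L4} as $\pm\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ with positive $\alpha,\beta,\gamma,\delta$. For vectors with $XY>0$ it multiplies $a^5XY$ by at least $\alpha\delta+\beta\gamma=1+2\beta\gamma$. On the compact set $\beta\gamma$ is bounded away from zero. Therefore the lengths
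\[
\ell_j=\int_{c_j}\big(a^5u\,|du\,dH|\big)^{1/2}
\]
grow exponentially. But $a$ is bounded on this set, and the Cauchy--Schwarz inequality gives
\[
\ell_j^2\le{\rm const}\int_{c_j}|du|\int_{c_j}|dH| .
\]
The right-hand side is bounded, because $c_j$ is a monotone curve in $\Delta$. This contradiction proves uniqueness.

The itinerary map is continuous because $U_0$ and $U_1$ are open. Its inverse is continuous by Lemma \ref{L7} and uniqueness.

\section{Periodic trajectories and the topological entropy}

We can now complete the proof of Theorem \ref{T}. By Lemma \ref{L1}, a solution with finitely many zeros of $\phi$ in some direction of time escapes in that direction, and has only finitely many minima of $a$ there. All other solutions are represented by $\Lambda$, and they bounce perpetually by Lemmas \ref{L3} and \ref{L5}.

A small half-oscillation lasts more than $\pi/2$, since $\dot\theta<2$ on it. A large one lasts more than $1$, since Lemma \ref{L2}(b) gives $v<1$ while $\phi$ rises from $0$ to $1$. So these solutions exist for all $t$, which proves (i).

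The numbers $n_i$ are the distances between successive symbols $1$ of the itinerary. So (ii) is the result of Sec.~5.

Over a period, the linearized map is, up to a sign, a matrix with positive entries and determinant $1$. The trace of such a matrix exceeds $2$. The multipliers are therefore real and different from $\pm1$, which proves (iii). Their sign is $(-1)^b$, where $b$ is the number of bounces in the period. \done

In the alphabet of \cite{CS}, a small half-oscillation contributes $B$ and a large one contributes $AB$. The sequences which occur are thus exactly those with no two adjacent letters $A$ and with infinitely many letters $A$ in both directions. Each occurs once.

Let $N(k)$ be the number of periodic solutions with a marked letter whose code has period $k$, not necessarily minimal. Of the periodic sequences without $AA$, only $\ldots BBB\ldots$ is missing. Hence
\begin{equation}\label{Nk}
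N(k)={\rm Tr}\begin{pmatrix}0&1\\1&1\end{pmatrix}^{k}-1
=\Big(\frac{1+\sqrt5}2\Big)^k+\Big(\frac{1-\sqrt5}2\Big)^k-1 .
\end{equation}
By M\"obius inversion, there are exactly $1,1,1,2,2,4,5$ different closed trajectories of minimal length $k=2,\ldots,8$, respectively. The entropy, defined as in \cite{CS,KKST,KK}, is
\[
H_T=\lim_{k\to\infty}\frac1k\ln N(k)=\ln\frac{1+\sqrt5}2 .
\]

Uniqueness also shows that a solution is symmetric in time if and only if its code is symmetric under a reflection. In particular, for every $n\ge1$ there is exactly one periodic universe with one bounce and $n$ zeros of the field per period, and its field is at rest at the moment of minimal contraction. Thus the symmetric solutions of the kind found in \cite{Haw} exhaust the periodic solutions with one bounce per period.

\section{Conclusions}

We have shown that the perpetually bouncing closed Friedmann universes with a massive scalar field are in one-to-one correspondence with the doubly infinite sequences of positive integers. The rule that two bounces must be separated by a zero of the field is the only prohibition on finite words, even for the shortest cycles. No sequence is realized twice, and no periodic universe is stable. The value (\ref{HT}), previously obtained from an assumed coding, is therefore exact for the Einstein equations of this model, and Page's uncountable set is described completely as a topological dynamical system.

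We have not computed the Hausdorff dimension of this set. Our estimates also rely on the quadratic potential and on the absence of other sources. The more complicated prohibition rules found numerically in \cite{KKST}, for models with a cosmological constant or with hydrodynamical matter, are not covered by the present proof.

\end{document}
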